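\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{fullthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\title[Metric descent and juggler maps]{A metric descent theorem and bounded orbits of juggler maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The juggler map with exponents $0<\beta<1<\al$ sends an odd integer $n$ to $\fl{n^\al}$ and an even one to $\fl{n^\beta}$. We bound the measure of the set of $\al$ for which a given orbit is slow to fall below its starting point. For $\beta\le 1/2$ and Lebesgue-a.e.\ $\al$ in an explicit interval, we deduce that the map has finitely many cycles and that \emph{every} orbit enters one of them. The interval is $(1,1.006)$ for $\beta=1/2$, it contains $(1,1.6)$ for $\beta=1/7$, and it contains $(1,\beta^{-1+o(1)})$ as $\beta\to0$. In the other direction, divergent orbits exist for a.e.\ $\al>1/\beta$. Pickover's original case, $(\al,\beta)=(3/2,1/2)$, remains open.
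\end{abstract}

\maketitle

\section{Introduction}

Write $\fl{x}$ for the integer part of $x$, $\|x\|$ for its distance to $\Z$, and $\lg$ for the logarithm to base $2$. We study the orbits in $\N$ of the \emph{juggler map}
\begin{equation}\label{eq:map}
T(n)=\begin{cases}\fl{n^\al}&\text{if $n$ is odd,}\\ \fl{n^\beta}&\text{if $n$ is even,}\end{cases}
\end{equation}
where $0<\beta<1<\al$. Pickover \cite{pickover} introduced the case $(\al,\beta)=(3/2,1/2)$, and the juggler conjecture states that in this case every orbit reaches $1$. If parities were fair coin tosses, then $\log\log T^j(n)$ would be a random walk with drift $\frac12\log(\al\beta)$; see \cite{lagariasweiss,prasad} for such models. So when $\al\beta<1$, one expects a typical $T$ to have the following property.
\begin{equation}\tag{J}\label{eq:J}
\text{There are finitely many cycles, and every orbit enters one of them.}
\end{equation}
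Cycles other than $\{1\}$ have to be allowed, since $3$ is a fixed point when $3^\al<4$.

Our main theorem says that an orbit is very unlikely to stay above its starting point when $\al$ is chosen at random. Put
\[
B=\frac1\beta,\qquad A=A(\al)=\frac{\log\al}{\log B},\qquad \kappa(A)=1+A-(1+A)\lg(1+A)+A\lg A.
\]
The function $\kappa$ decreases from $1$ to $0$ on $(0,1)$. For a compact interval $J\subseteq(1,\infty)$ and $0<c<1$, let
\begin{equation}\label{eq:D}
D=\big\{\al\in J\ \big|\ \|aA(\al)\|\ge ca^{-1.01}\text{ for all }a\in\N\big\}.
\end{equation}
As $c\to0$, these sets exhaust almost all of $J$. The full theorem is an inequality for conditional entropies and appears in Section \ref{sec:main}. Here is its simplest case.

\begin{theorem}[Special case]\label{thm:main}
Let $J\subseteq(1,B)$, and let $\kappa_0$ be the minimum of $\kappa(A(\al))$ on $J$. As $n\to\infty$, the set of $\al\in D$ such that $T^j(n)\ge n$ for all $j\le(\lg n)^{1.1}$ has Lebesgue measure at most $n^{1-B^{\kappa_0}+o(1)}$.
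\end{theorem}

The main application establishes \eqref{eq:J} almost everywhere in a range of exponents.

\begin{theorem}\label{thm:juggler}
\leavevmode
\begin{enumerate}
\item Let $\beta<1/2$. For a.e.\ $\al\in(1,B)$ with $B^{\kappa(A)}>2$, the map $T$ has property \eqref{eq:J}. In fact, every sufficiently large $n$ has $T^j(n)<n$ for some $j\le(\lg n)^{1.1}$.
\item Let $\beta=1/2$. For a.e.\ $\al\in(1,1.006)$, the map $T$ has property \eqref{eq:J}.
\end{enumerate}
\end{theorem}

For $\beta=1/3$, $1/4$, $1/7$, and $1/100$, the range in (1) contains $(1,1.1)$, $(1,1.23)$, $(1,1.6)$, and $(1,8)$, respectively. For any $\eps>0$, it contains $(1,B^{1-\eps})$ once $\beta$ is small enough. Some exponents must be excluded: if $\al$ is an integer, then every odd $n\ge3$ has a divergent orbit. The next theorem shows that no such range can extend past $B$.

\begin{theorem}\label{thm:diverge}
Let $0<\beta<1$. For a.e.\ $\al>B$, the orbit of $n$ tends to infinity for all odd $n$ outside a set of logarithmic density zero.
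\end{theorem}

We do not reach the expected threshold $\al=B$ from below. In particular, the pair $(3/2,1/2)$ lies outside the ranges of Theorem \ref{thm:juggler}, and the method does not decide any individual exponent.

Theorem \ref{thm:juggler} should be compared with what is known for maps of Collatz type. Terras \cite{terras} and Everett \cite{everett} proved that almost all $3x+1$ orbits fall below their starting point. Tao \cite{tao} proved that almost all attain almost bounded values, and this was extended to other maps in \cite{ggm}. These results leave out a set of starting points of density zero, so they exclude neither divergent orbits nor infinitely many cycles. Property \eqref{eq:J} has been proved for maps with special structure, such as those whose descent can be certified by a finite computation with residue classes \cite{vasilyev}. The closest earlier work with a real parameter is that of Mignosi \cite{mignosi}, who replaced $(3n+1)/2$ by $\lceil\theta n\rceil$. He proved density-one descent for transcendental $\theta\in(1,2)$ and property \eqref{eq:J} for $\theta=\sqrt2$. We know of no earlier proof of \eqref{eq:J} for any map of the form \eqref{eq:map}.

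The proof starts from the observation that the parity of a term of size $2^t$ is governed by the binary digits of $\al$ near position $t$, once the smaller terms of the orbit are known. Parities are therefore nearly independent when they are revealed in order of size, provided that the sizes are well separated. The difficulty is that an orbit of length $(\lg n)^{1.1}$ can use each digit many times. We show with the large sieve that a block of digits can bias many parities only if it carries little entropy. This step is related to the Erd\H os--Kahane argument (see \cite{pss}), and the accounting of entropy scale by scale is in the spirit of \cite{hochmanshmerkin}. Counting parity words by their number of odd steps goes back to \cite{terras,everett}.

Section \ref{sec:lemmas} contains notation and five lemmas. Theorem \ref{thm:main} is stated in full and proved in Section \ref{sec:main}, and Theorems \ref{thm:juggler} and \ref{thm:diverge} are proved in Section \ref{sec:orbits}.

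\section{Notation and auxiliary lemmas}\label{sec:lemmas}

Lebesgue measure is $\lambda$, and $\{x\}$ is the fractional part of $x$. Shannon entropy $H$ is measured in bits, and $H_2(p)=-p\lg p-(1-p)\lg(1-p)$. Thus
\begin{equation}\label{eq:kappa}
\kappa(A)=(1+A)\Big(1-H_2\Big(\frac A{1+A}\Big)\Big).
\end{equation}
We fix $\beta$, $J$, and $c$, and implied constants may depend on them.

Let $x_0,x_1,\ldots$ be an orbit. Let $a_j$ and $b_j$ be the numbers of odd and of even terms among $x_0,\ldots,x_{j-1}$. The \emph{level} of the time $j$ is $u_j=a_jA-b_j$. The \emph{parent} $p(j)$ of $j\ge1$ is the largest $i<j$ with $u_i<u_j$, or $0$ if there is none. The \emph{ladder} of $j$ is the set $\{j,p(j),p(p(j)),\ldots,0\}$. Finally, put
\[
n_j=a_j-a_{p(j)},\qquad f_j(\xi)=\exp\big(\xi^{n_j}\beta^{\,b_j-b_{p(j)}}\log x_{p(j)}\big).
\]
So $f_j(\al)$ is the value that $x_j$ would have if there were no rounding after time $p(j)$.

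\begin{lemma}\label{lem:round}
Suppose that $x_0,\ldots,x_j\ge3$.
\begin{enumerate}
\item[(a)] For $i<j$,
\[0\le(u_j-u_i)\log B-(\log\log x_j-\log\log x_i)\le\sum_{i<l\le j}\frac1{x_l}.\]
\item[(b)] If $x_l\ge x_j$ for $p(j)<l<j$, and $s=\sum_{p(j)<l<j}1/x_l\le1$, then
\[x_j\le f_j(\al)\le x_j+1+O(sx_j).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The step from $x_{l-1}$ to $x_l$ adds $(u_l-u_{l-1})\log B$ to the double logarithm and subtracts a non-negative rounding error. This error is at most
\[\log\log(x_l+1)-\log\log x_l\le1/(x_l\log x_l).\]
Summing gives (a). It also gives $\log x_j\le\log f_j(\al)\le e^{s/\log x_j}\log(x_j+1)$, which implies (b).
\end{proof}

\begin{lemma}\label{lem:dioph}
Let $\al\in D$ and $M,V\ge1$.
\begin{enumerate}
\item[(a)] For $i\ne j$, $|u_j-u_i|\ge c|j-i|^{-1.01}$.
\item[(b)] If the levels are monotone and lie in $[0,V]$ along a set of times contained in an interval of length $M$, then that set has $\ll(MV)^{0.51}$ elements.
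\item[(c)] The number of $(a,b)\in\Z^2$ with $0\le a\le M$ for which $aA-b$ lies in a given interval of length $\ell\le1$ is $M\ell+O(M^{0.01})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:D}. If the set in (b) has $r\ge2$ elements, then at least half of its gaps have length $\ll M/r$. By (a), $V\gg r(r/M)^{1.01}$, and (b) follows. The points $hA$ with $|h|\le Q$ are $\gg Q^{-1.01}$ apart modulo $1$, so dyadic summation gives $\sum_{h\le Q}1/(h\|hA\|)\ll Q^{0.01}\log2Q$. Part (c) now follows from the Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{kn} with $Q=M^{1/1.01}$.
\end{proof}

From now on, $\mu$ is a large integer and $k=\fl{\mu^{1.1}}$. An integer $y$ is a \emph{survivor} for $\al$ if $T^j(y)\ge y$ for all $j\le k$. Part (c) of the next lemma shows that a term in the orbit of a survivor can be recovered from a little combinatorial information and the digits of $\al$ up to about position $\lg x_j$.

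\begin{lemma}\label{lem:surv}
Let $\al\in D$, let $x_0=y\ge2^\mu$ be a survivor, and let $0\le i\le k$, $1\le j\le k$.
\begin{enumerate}
\item[(a)] We have $u_j>0$, $n_j\ge1$, and $\lg x_j=(1+O(k2^{-\mu}))B^{u_j}\lg y$. If $u_i<u_j$, then
\[\lg x_j-\lg x_i\gg|j-i|^{-1.01}\lg x_j.\]
\item[(b)] We have $0\le f_j(\al)-x_j\ll k$. If $j-p(j)\le\mu^{0.9}$ or $B^{u_j}\ge\mu^{0.2}$, then $f_j(\al)-x_j\le1+O(1/k)$.
\item[(c)] Suppose that $y$ is also a survivor for $\al'\in D$, with orbit $(x'_l)$. Suppose that at each time $l\ge1$ in the ladder of $j$, the two orbits have the same $a_l$ and $p(l)$, and that either $x_l\equiv x_l'\pmod{k^2}$, or $l-p(l)\le\mu^{0.9}$ and $x_l\equiv x'_l\pmod2$. If $|\al-\al'|\ll1/(k^2x_j\log x_j)$, then $x_j=x_j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The error in Lemma \ref{lem:round}(a) is at most $k2^{-\mu}$, which is negligible beside the bound in Lemma \ref{lem:dioph}(a). This proves (a). In particular, the terms are ordered in the same way as their levels, so Lemma \ref{lem:round}(b) applies and gives the first assertion in (b). Under either additional hypothesis, (a) gives $\lg(x_l/x_j)\gg\mu^{0.08}$ for $p(j)<l<j$, and the second assertion follows.

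For (c), we argue by induction up the ladder, along which the terms increase. If the orbits agree at $p(l)$, then they have the same function $f_l$. Since $(\log\log f_l)'(\xi)=n_l/\xi\le k$,
\[|f_l(\al)-f_l(\al')|\ll k|\al-\al'|x_l\log x_l\ll1/k.\]
By (b), $|x_l-x_l'|\ll k$, and $|x_l-x'_l|<2$ if $l-p(l)\le\mu^{0.9}$. The congruence then forces $x_l=x_l'$.
\end{proof}

The next lemma expresses the near independence of parities at well separated sizes. Its proof is the usual nested interval argument for lacunary sequences.

\begin{lemma}\label{lem:lac}
For every $\eps>0$ there is a $\delta>0$ with the following property. Let $I$ be an interval. For $1\le t\le r$, fix a parity $w_t$ and integers $n_t\ge1$, $m_t\ge0$, and let $y_t$ stand either for a fixed integer greater than $1$ or for a specified one of the variables $z_1,\ldots,z_{t-1}$. Let $G$ be the set of $\al\in I\cap J$ for which there are integers $z_1,\ldots,z_r\ge1/\delta$ such that, for all $t$,
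\[
z_t\equiv w_t\ (\mathrm{mod}\ 2),\qquad z_t\le y_t^{\al^{n_t}\beta^{m_t}}\le z_t+1+\delta,\qquad\delta\theta_t\ge\theta_{t-1},
\]
where $\theta_t=n_tz_t\log z_t$ and $\theta_0=1/\lambda(I)$. Then $\lambda(G)\le(1/2+\eps)^r\lambda(I)$.
\end{lemma}

\begin{proof}
Suppose that $z_1,\ldots,z_{t-1}$ are fixed and confine $\al$ to an interval $I'$ with $\lambda(I')\gg1/\theta_{t-1}$. The function $g(z)=(\log z/(\beta^{m_t}\log y_t))^{1/n_t}$ is increasing and concave, and $g'(z)=g(z)/(n_tz\log z)$. A possible value $z$ of $z_t$ confines $\al$ to $I_z=[g(z),g(z+1+\delta)]$. This interval meets $I'\cap J$, so $g'\asymp1/\theta_t$ on $[z-2,z+2]$. Thus $\lambda(I_z)\gg1/\theta_t$, and by concavity,
\[\lambda(I_z)\le\frac{1+\delta}2\big(g(z)-g(z-2)\big).\]
The intervals $(g(z-2),g(z))$ are disjoint because $z$ has a fixed parity. They lie within $O(\delta/\theta_{t-1})$ of $I'$. Hence $\sum_z\lambda(I_z)\le(1/2+O(\delta))\lambda(I')$, and the lemma follows by induction on $t$.
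\end{proof}

The last lemma is a form of the large sieve, proved by the method of Gallagher \cite{gallagher}. We write $\widehat\rho(\xi)=\int e^{2\pi i\xi v}\,d\rho(v)$.

\begin{lemma}\label{lem:sieve}
Let $X\ge1$, and let $\rho$ be a measure on $[0,1]$ of mass at most $1$ that gives mass at most $\delta$ to every interval of length $1/X$. If $\Xi\subseteq[0,X]$ has at most $M$ points in any unit interval, then $\sum_{\xi\in\Xi}|\widehat\rho(\xi)|^2\ll MX\delta$.
\end{lemma}

\begin{proof}
On a unit interval, $\sup|\widehat\rho\,|^2\ll\int(|\widehat\rho\,|^2+|\widehat\rho\,'|^2)$. Insert the weight $\max(0,1-|\xi|/4X)$ and expand the squares to get
\[
\int_0^{2X}\big(|\widehat\rho\,|^2+|\widehat\rho\,'|^2\big)\ll\iint\frac{X\,d\rho(v)\,d\rho(v')}{(1+X|v-v'|)^2}\ll X\delta.\qedhere
\]
\end{proof}

\section{Proof of main theorem}\label{sec:main}

In the full version of Theorem \ref{thm:main}, the survivor is allowed to depend on $\al$. The conclusion is that knowledge of the survivor makes many digits of $\al$ predictable. Write $[\al]_t=\fl{2^t\al}$.

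\begin{definition}
Let $\al$ be uniformly distributed on a Borel set $G\subseteq D$ of positive measure, and let $Z$ be a Borel function of $\al$ with finitely many values. The \emph{deficiency} of the $t$-th digit given $Z$ is
\[d_Z(t)=1-H\big([\al]_t\ \big|\ [\al]_{t-1},Z\big)\in[0,1].\]
\end{definition}

Refining $Z$ can only increase $d_Z(t)$. We have $H([\al]_t)\ge t+\lg\lambda(G)$ and $H([\al]_\mu)\le\mu+O(1)$, so the chain rule gives
\begin{equation}\label{eq:budget}
\sum_{t>\mu}d_Z(t)\le H\big(Z\ \big|\ [\al]_\mu\big)+\lg\frac1{\lambda(G)}+O(1).
\end{equation}
Also, for $M\in\N$ and any sequence $d(t)\in[0,1]$, moving mass towards small $t$ shows that
\begin{equation}\label{eq:rearr}
\sum_{t>M}\frac{d(t)}t\le\log\Big(1+\frac1M\sum_{t>M}d(t)\Big).
\end{equation}

\begin{fullthm}
Let $J\subseteq(1,B)$, let $\kappa_0$ be the minimum of $\kappa(A(\al))$ on $J$, and fix $C>0$. Suppose that $\lambda(G)\ge2^{-C\mu}$ and that $Z$ takes at most $2^{C\mu}$ values. Let $\mu_1\ge\mu$ be an integer. Suppose that $y$ is a function of $Z$ such that, for every $\al\in G$, $y$ is a survivor for $\al$ and $\mu_1\le\lg y\le3\mu$. Then
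\begin{equation}\label{eq:main}
\sum_{t>\mu_1}\frac{d_Z(t)}t\ge\kappa_0\log B-o(1)
\end{equation}
as $\mu\to\infty$, uniformly in $G$, $Z$, $y$, and $\mu_1$.
\end{fullthm}

Take $Z$ constant, $\mu_1=\fl{\lg y}$, and $C=3B$. Then \eqref{eq:budget}, \eqref{eq:rearr}, and \eqref{eq:main} give
\begin{equation}\label{eq:single}
\lambda\{\al\in D\mid y\text{ is a survivor for }\al\}\le y^{1-B^{\kappa_0}+o(1)}\qquad(2^\mu\le y\le2^{3\mu}).
\end{equation}
With $\mu=\fl{\lg y}$, this is the special case in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implied constants may now also depend on $C$. By \eqref{eq:budget}, $\sum_{t>\mu}d_Z(t)\ll\mu$. Let $x_0,\ldots,x_k$ be the orbit of $y$, and put
\[
R=\fl{\mu^{0.9}},\qquad N=\lceil\log\mu\rceil,\qquad q=\Big\lfloor\frac{\lg\mu}{20}\Big\rfloor,\qquad W=\frac{\log\mu}{5\log B}.
\]
The \emph{label} of a time $i$ consists of $i$, $a_i$, $p(i)$, and $x_i\bmod k^2$. There are $k^{O(1)}$ possible labels. An \emph{excursion} is a maximal run of consecutive times in $[0,k]$ with level at least $W$. It is \emph{long} if it has at least $\mu^{0.8}$ elements. By Lemma \ref{lem:dioph}(b),
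\begin{equation}\label{eq:mono}
\text{a set of times with monotone levels below $W$ has $\ll\mu^{0.6}$ elements.}
\end{equation}
Call $\al$ \emph{regular} if the long excursions have total length less than $\mu^{1.05}$.

\begin{claim}\label{cl:regular}
With probability $1-o(1)$, $\al$ is regular.
\end{claim}

\begin{proof}
Fix the value of $y$ and the total length $\ell\ge\mu^{1.05}$ of the long excursions. We also fix the following data:
\begin{itemize}
\item the ordering of the numbers $aA-b$ with $0\le a,b\le k$;
\item for each long excursion $\{\tau+1,\ldots,\tau+\ell'\}$, the numbers $\tau$ and $\ell'$, the labels on the ladder of $\tau$, and the parities of $x_\tau,\ldots,x_{\tau+\ell'}$.
\end{itemize}
There are $O(k^2)$ orderings. Since $u_{\tau+\ell'}>u_\tau$, the proportion of even terms among $x_\tau,\ldots,x_{\tau+\ell'-1}$ is at most $p_0=\max_JA/(1+A)<1/2$. By \eqref{eq:mono}, the labels on the ladder of $\tau$ can be chosen in $2^{o(\ell')}$ ways. So there are at most $2^{(H_2(p_0)+o(1))\ell}$ choices of data.

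Let $i$ be the time of highest level in the union of these ladders. By Lemma \ref{lem:surv}(a), the data and $[\al]_\mu$ determine $x_i$ up to a factor of $2$. Divide each dyadic interval of length $2^{-\mu}$ on which the data occur into intervals $I$ of length $\asymp1/(k^2x_i\log x_i)$. By Lemma \ref{lem:surv}(c), the data and $I$ determine all terms on the ladders.

List the $\ell$ terms of the long excursions in increasing order. By Lemma \ref{lem:surv}(a), each exceeds the previous one by a factor of at least $2^{\mu^{0.08}}$, and the first exceeds $x_i$ by such a factor. The parent of a time in a long excursion lies in that excursion or immediately precedes it. So Lemmas \ref{lem:surv}(b) and \ref{lem:lac} show that the data occur on a subset of $I$ of measure at most $(1/2+\eps)^\ell\lambda(I)$.

Choose $\eps$ with $2^{H_2(p_0)}(1/2+\eps)<1$, and sum over $I$, the data, $\ell$, and $y\le2^{3\mu}$. The set of irregular $\al$ has measure at most $2^{-\mu^{1.01}}=o(\lambda(G))$.
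\end{proof}

We next describe the places that the orbit might visit, without reference to the orbit itself. For $t\ge\mu$, let $\F_t$ be the algebra on $G$ generated by $Z$ and $[\al]_t$. Choose $\al_*\in D$, depending only on $[\al]_\mu$, with $[\al_*]_\mu=[\al]_\mu$. Put $A_*=A(\al_*)$ and $K=k/(1+A_*)+\mu^{1.06}$. If $\al$ is regular, then $u_k\ll\mu^{1.05}$, and hence $a_k=(k+u_k)/(1+A)\le K$.

A \emph{site} is a pair $\sigma=(a,b)\in\Z^2$ with $0\le a\le K$ such that
\[h_\sigma:=B^{aA_*-b}\lg y\in\big[\mu_1,2^{\mu^{0.95}}\big].\]
To each site we attach
\[
\theta_\sigma=\frac{2^{h_\sigma}h_\sigma\log2}{\al_*},\qquad g_\sigma=\fl{\lg\theta_\sigma},\qquad s_\sigma=g_\sigma-q,\qquad t_\sigma=g_\sigma+\lceil2\lg k\rceil.
\]
All of these are $\F_\mu$-measurable, and $s_\sigma\ge\mu_1$. Put $\xi_\sigma=2^{-s_\sigma-1}\theta_\sigma\in[2^{q-1},2^q)$. A site is \emph{low} if $g_\sigma\le\mu N^4$ and \emph{high} otherwise.

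Let $\nu_\sigma$ be the conditional law of $\{2^{s_\sigma}\al\}$ given $\F_{s_\sigma}$. A dyadic interval of length $2^{-q}$ is \emph{heavy} if its $\nu_\sigma$-mass exceeds $2^{-\sqrt q}$. Let $\rho_\sigma$ be the restriction of $\nu_\sigma$ to the complement of the heavy intervals.
\begin{itemize}
\item A low site is \emph{good} if $\{2^{s_\sigma}\al\}$ is not in a heavy interval and
\begin{equation}\label{eq:fourier}
|\widehat{\rho_\sigma}(r\xi_\sigma)|\le N^{-3}\qquad\text{for all integers }1\le r\le N^2.
\end{equation}
\item A high site is \emph{good} if the conditional law given $\F_{s_\sigma}$ of the digits of $\al$ in positions $(s_\sigma,t_\sigma]$ is within $1/N$ of uniform in total variation.
\end{itemize}
Let $\chi_\sigma$ be the indicator that $\sigma$ is good. It is $\F_{t_\sigma}$-measurable. Let $Y$ be the number of sites that are not good. We will bound $Y$ from above and from below.

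\begin{claim}\label{cl:upper}
We have
\[\E\big[(1+A_*)Y\big]\le\frac k{\log B}\sum_{t>\mu_1}\frac{d_Z(t)}t+o(k).\]
\end{claim}

\begin{proof}
Fix $g$ with $\mu_1+q\le g\le\mu N^4$. The sites with $g_\sigma=g$ share the same $\nu_\sigma$ and $\rho_\sigma$. By Lemma \ref{lem:dioph}(c), their number is at most
\[\frac{(1+o(1))k}{(1+A_*)g\log B}.\]
There are at most $2^{\sqrt q}$ heavy intervals. If they have total mass $w$, then the entropy of $\nu_\sigma$ at scale $2^{-q}$ is at most $1+w\sqrt q+(1-w)q$. Averaging, the probability of lying in a heavy interval is at most
\[\frac1q\sum_{g-q<t\le g}d_Z(t)+O(q^{-1/2}).\]
Summation over $g$ gives the right hand side of the claim, because $\sum_g1/g\ll\log N=o(\sqrt q)$. It remains to show that the other two ways of failing contribute $o(k)$.

By Lemma \ref{lem:dioph}(c), any unit interval contains $\ll k2^{-q}/g$ of the numbers $\xi_\sigma$ with $g_\sigma=g$. Lemma \ref{lem:sieve} with $X=r2^q$ therefore gives
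\[\sum_{g_\sigma=g}|\widehat{\rho_\sigma}(r\xi_\sigma)|^2\ll\frac{rk}g2^{-\sqrt q}.\]
So the number of low sites at which \eqref{eq:fourier} fails is $\ll kN^{10}2^{-\sqrt q}\log N=o(k)$.

For the high sites, condition on $\F_\mu$. By the inequalities of Pinsker and Markov, the probability that a high site $\sigma$ is not good is $O(N^2)$ times the total conditional deficiency of the digits in $(s_\sigma,t_\sigma]$. By Lemma \ref{lem:dioph}(c), a given position lies in this interval for $\ll k/(\mu N^3)+k^{0.01}$ high sites. The expected number of high sites that are not good is thus
\[\ll N^2\Big(\frac k{\mu N^3}+k^{0.01}\Big)\sum_{t>\mu}d_Z(t)=o(k).\qedhere\]
\end{proof}

For the lower bound, we cut the orbit into pieces short enough for their terms to be well separated. Call $\tau\in[0,k-R]$ \emph{tame} if $\al$ is regular and $\tau$ is not in a long excursion. The \emph{window} of $\tau$ is $\{\tau+1,\ldots,\tau+R\}$. If $\tau$ is tame and $j$ is in its window, then $u_j\ll R$. By Lemma \ref{lem:surv}(a), $\sigma(j)=(a_j,b_j)$ is then a site, and
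\begin{equation}\label{eq:size}
x_j=\big(1+O(2^{-\mu/2})\big)2^{h_{\sigma(j)}}.
\end{equation}
Call such a $j$ \emph{usable} if $p(j)\ge\tau$ and, in addition, $\sigma(j)$ is high or $j-p(j)\le N$. Let $\Gamma_\tau$ be the number of usable $j$ for which $\sigma(j)$ is good, and let $e_\tau=b_{\tau+R}-b_\tau$.

\begin{claim}\label{cl:window}
With probability $1-o(1)$, every tame $\tau$ satisfies
\[\Gamma_\tau\le RH_2(e_\tau/R)+R/\sqrt N.\]
\end{claim}

\begin{proof}
We condition throughout on an atom of $\F_\mu$. This fixes $y$ and the sites. By \eqref{eq:D}, it also fixes the ordering of the numbers $aA-b$ with $0\le a,b\le k$.

The \emph{record} of a tame $\tau$ consists of the parities of $x_\tau,\ldots,x_{\tau+R}$, the labels on the ladder of $\tau$, and the labels of the times $j$ in the window with $p(j)<\tau$. The levels are monotone along each of these two sets of labelled times. Their elements of level at least $W$ lie in the same excursion as $\tau$. By \eqref{eq:mono} and tameness, a record contains $O(\mu^{0.8})$ labels. For given $\tau$ and $e_\tau$, the number of records is therefore at most
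\begin{equation}\label{eq:records}
2^{RH_2(e_\tau/R)+O(R/N)}.
\end{equation}

Let $\Omega$ be the event that $\tau$ is tame and has a given record. The record determines $\sigma(j)$ and $p(j)$ throughout the window, and so it determines the usable times. Let $j$ be usable, and write $\sigma=\sigma(j)$, $s=s_\sigma$, and $t=t_\sigma$. Let $\Omega_j$ be the union of the atoms of $\F_t$ that meet $\Omega$. We will show that
\begin{equation}\label{eq:step}
\E\big[\one_{\Omega_j}2^{\chi_\sigma}\ \big|\ \F_s\big]\le1+O(1/N).
\end{equation}

Take $\al,\al'\in\Omega$ in the same atom of $\F_s$. Since $j-p(j)\le R$, Lemma \ref{lem:surv}(a) gives $\lg x_j-\lg x_{p(j)}\gg\mu^{0.09}$. So Lemma \ref{lem:surv}(c) shows that the two orbits agree at time $p(j)$, and they have the same function $f_j$. Now $f_j'(\xi)=n_jf_j(\xi)\log f_j(\xi)/\xi$ and $n_j\theta_\sigma|\al-\al'|\ll k2^q$. By \eqref{eq:size} and the mean value theorem,
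\[f_j(\al)-f_j(\al')=n_j\theta_\sigma(\al-\al')+O(1/k).\]
The parity of $x_j$ is part of the record. By Lemma \ref{lem:surv}(b), $f_j(\al)/2$ therefore lies modulo $1$ in a fixed arc of length $1/2+O(1/k)$. Also, $n_j\theta_\sigma\al$ varies by $O(1/k)$ on an atom of $\F_t$. We conclude that on each atom of $\F_s$, the event $\Omega_j$ confines $n_j\xi_\sigma\{2^s\al\}$ modulo $1$ to an arc of length $1/2+O(1/k)$.

Suppose that $\sigma$ is high. If it is not good, then \eqref{eq:step} is trivial. If it is good, then $\Omega_j$ has conditional probability at most $1/2+O(1/N)$, because $n_j\xi_\sigma\ge2^{q-1}$.

Suppose that $\sigma$ is low. If \eqref{eq:fourier} fails, then \eqref{eq:step} is again trivial. Otherwise, let $w$ be the mass of the heavy intervals. As $n_j\le N$, we may apply the Erd\H os--Tur\'an inequality with $N$ harmonics to the image of $\rho_\sigma$ under $v\mapsto n_j\xi_\sigma v$. It shows that the arc has mass at most $(1-w)/2+O(1/N)$. The left hand side of \eqref{eq:step} is then at most $w+(1-w)+O(1/N)$. This proves \eqref{eq:step}.

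By Lemma \ref{lem:surv}(a), the numbers $g_{\sigma(j)}$ in one window differ by $\gg\mu^{0.09}$, so the intervals $(s_{\sigma(j)},t_{\sigma(j)}]$ are disjoint. Applying \eqref{eq:step} to the usable times in decreasing order of level, we get
\[\E\big[\one_\Omega2^{\Gamma_\tau}\big]\le\E\prod_{j\text{ usable}}\one_{\Omega_j}2^{\chi_{\sigma(j)}}\le2^{O(R/N)}.\]
Summing over $\tau$, $e_\tau$, and the records, and using \eqref{eq:records},
\[\E\sum_{\tau\text{ tame}}2^{\Gamma_\tau-RH_2(e_\tau/R)}\le2^{O(R/N)}.\]
The claim follows from Markov's inequality.
\end{proof}

Let $\al$ be regular and satisfy the conclusion of Claim \ref{cl:window}. Some residue class modulo $R$ has at most $\mu^{1.05}/R$ members in long excursions. The windows of the tame $\tau$ in that class are disjoint and cover all but $o(k)$ of the times in $[1,k]$.

All but $o(k)$ of the covered times are usable. Indeed, each window has $O(\mu^{0.8})$ times with $p(j)<\tau$. The other unusable times have $j-p(j)>N$ and $u_j\ll\log N$. Within a block of $N$ consecutive times, their levels decrease. By Lemma \ref{lem:dioph}(b), the block contains $\ll(N\log N)^{0.51}=o(N)$ of them.

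Since $u_k>0$, we have $b_k/k<A/(1+A)<1/2$. Summing over our windows and using the concavity of $H_2$,
\[\sum_\tau\Gamma_\tau\le kH_2(b_k/k)+o(k)\le kH_2\Big(\frac A{1+A}\Big)+o(k).\]
Distinct times have distinct sites, so $Y\ge k-\sum_\tau\Gamma_\tau-o(k)$. By \eqref{eq:kappa} and Claims \ref{cl:regular} and \ref{cl:window}, it follows that $(1+A_*)Y\ge(\kappa_0-o(1))k$ with probability $1-o(1)$. Comparison with Claim \ref{cl:upper} gives \eqref{eq:main}.
\end{proof}

\section{Bounded and divergent orbits of juggler maps}\label{sec:orbits}

It suffices to prove Theorems \ref{thm:juggler} and \ref{thm:diverge} for a.e.\ $\al\in D$, where $J$ is any compact subinterval of the stated range and $c$ is arbitrary. Call $m$ \emph{minimal} if $T^j(m)\ge m$ for all $j$. Every cycle contains a minimal integer, and every unbounded orbit contains infinitely many. So \eqref{eq:J} holds whenever there are only finitely many minimal integers.

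\begin{proof}[Proof of Theorem \ref{thm:juggler}]
In case (1), $B^{\kappa_0}>2$. The bound in the special case of Theorem \ref{thm:main} is then summable over $n$, and the Borel--Cantelli lemma gives the result.

In case (2), that bound is not summable. We will instead find two survivors on one orbit, and show that together they require more deficiency than \eqref{eq:budget} allows. Here $B=2$ and $\kappa_0\ge\kappa(\lg1.006)>0.9369$, so $2^{\kappa_0}>1.914$.

By \eqref{eq:single}, the integral over $D$ of the number of survivors in $[2^\mu,2^{2\mu})$ is $\ll2^{0.172\mu}$. Thus, outside a set of measure $\ll2^{-0.003\mu}$,
\begin{equation}\label{eq:few}
\text{there are at most $2^{0.175\mu}$ survivors in $[2^\mu,2^{2\mu})$.}
\end{equation}
Let $G$ be the set of $\al\in D$ that satisfy \eqref{eq:few} and have a minimal integer in $[2^\mu,2^{\mu+1})$, and let $m=m(\al)$ be the least such integer. By the Borel--Cantelli lemma, it is enough to show that $\lambda(G)<\mu^{-2}$ for all large $\mu$. Suppose that $\lambda(G)\ge\mu^{-2}$.

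We first find the second survivor. Let $\al\in G$, let $(x_j)$ be the orbit of $m$, and put $L=\fl{2^{0.18\mu}}$. Up to time $L$, the error in Lemma \ref{lem:round}(a) is at most $L2^{-\mu}=o(L^{-1.01})$. By Lemma \ref{lem:dioph}(a), the terms $x_0,\ldots,x_L$ are distinct and are ordered in the same way as their levels.

Start at any time $j\le L-2k^3$ with $x_j\le2^{3\mu}$, and keep passing to a smaller term among the next $k$ for as long as there is one. Each move lowers the level by at least $ck^{-1.01}$, and the level stays in $[0,2]$. So by time $j+k^3$ we stop at a survivor not exceeding $x_j$. By \eqref{eq:few}, the number of times $j\le L-2k^3$ with $x_j<2^{2\mu}$ is therefore $\ll k^32^{0.175\mu}=o(L/k^3)$.

It follows that before time $L-2k^3$ there is a run of $k^3+1$ consecutive terms that are all at least $2^{2\mu}$. The first such run follows a term below $2^{2\mu}$, so it begins with a term below $2^{2.012\mu}$. Applying the same procedure to that term, we find a survivor
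\[y=x_j\in\big[2^{2\mu},2^{2.012\mu}\big),\qquad j\le L.\]
We take the earliest such $j$, so that $y$ is a Borel function of $\al$.

Next we bound the information in $Z=(m,y)$. Fix $m$ and $[\al]_\mu$. Since $0\le u_j\le2$, there are $O(L)$ possibilities for $(a_j,b_j)$. For each of them, Lemma \ref{lem:round}(a) determines $\log\log y$ to within $O(L2^{-\mu})$. So there are $\ll\mu L^22^{1.012\mu}$ possible values of $y$. There are at most $2^\mu$ values of $m$, and \eqref{eq:budget} gives
\begin{equation}\label{eq:budgets}
\sum_{t>\mu}d_m(t)\le(1+o(1))\mu,\qquad\sum_{t>\mu}d_Z(t)\le(2.372+o(1))\mu.
\end{equation}

Put $v=\mu^{-1}\sum_{\mu<t\le2\mu}d_m(t)$. Apply Theorem \ref{thm:main} with $\mu_1=\mu$, and with $m$ as both the conditioning variable and the survivor. Split the sum at $2\mu$, and use \eqref{eq:rearr} and the first bound in \eqref{eq:budgets}. For large $\mu$, this gives
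\[(1+v)\Big(1+\frac{1-v}2\Big)\ge1.914.\]
Hence $(1-v)^2\le0.172$ and $v\ge0.585$. Now apply Theorem \ref{thm:main} to $Z$ and $y$ with $\mu_1=2\mu$. By \eqref{eq:rearr}, $\sum_{t>2\mu}d_Z(t)\ge0.914\cdot2\mu$. Since $d_Z\ge d_m$,
\[\sum_{t>\mu}d_Z(t)\ge(0.585+1.828)\mu=2.413\mu.\]
This contradicts the second bound in \eqref{eq:budgets}.
\end{proof}

When $\al>B$, a typical orbit grows so quickly that its terms are well separated, and Lemma \ref{lem:lac} applies to the whole orbit at once.

\begin{proof}[Proof of Theorem \ref{thm:diverge}]
Let $A_0=\min_JA>1$ and $\eta=(A_0-1)/4$. Let $x_0=m$ be large and odd, and define $s$ by $B^s=\sqrt{\log m}$. The quantity $v_j=a_jA_0-b_j$ is at most $u_j$ and depends only on the parities of $x_0,\ldots,x_{j-1}$. Let $r\le\infty$ be the first time at which $v_r<\eta r-s$. By Lemma \ref{lem:round}(a) and induction,
\begin{equation}\label{eq:growth}
\log x_j\ge\tfrac12B^{u_j}\log m\gg B^{\eta j+s}\qquad(j\le r),
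\end{equation}
since these bounds keep $\sum1/x_j$ small. So the orbit tends to infinity if $r=\infty$.

Suppose that $r<\infty$ and $\al\in D$, and let $i<j\le r$. If $|u_j-u_i|<1$, then $j\ll i+s$. So Lemma \ref{lem:dioph}(a) gives $|u_j-u_i|\gg(i+s)^{-1.01}$ in all cases. By \eqref{eq:growth}, the error in Lemma \ref{lem:round}(a) is negligible in comparison. Thus the terms are ordered in the same way as their levels, and
\[|\log x_j-\log x_i|\gg B^{\eta j+s}j^{-1.01}.\]
In particular, the larger of $x_i$ and $x_j$ exceeds the smaller by a factor of at least $j^3\log m$. Lemma \ref{lem:round}(b) now gives $0\le f_j(\al)-x_j\le1+O(1/\log m)$. Moreover, $1\le n_j\le j$, where the lower bound uses that $m$ is odd when $p(j)=0$.

Fix $r$, the parities of $x_0,\ldots,x_{r-1}$, and one of the $O(r^2)$ orderings of the numbers $aA-b$ with $0\le a,b\le r$. Given $\eps>0$ and $m$ large, Lemma \ref{lem:lac} applies to $x_1,\ldots,x_{r-1}$ in increasing order, with $I=J$. It bounds the measure of the corresponding set of $\al$ by $O((1/2+\eps)^r)$.

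Since $(A_0-1)/2>\eta$, there is a $\zeta>0$ with
\[\omega:=\tfrac12\big(e^{-\zeta(A_0-\eta)}+e^{\zeta(1+\eta)}\big)<1.\]
By Markov's inequality, at most $e^{-\zeta s}(2\omega)^r$ parity words of length $r$ have $v_r<\eta r-s$. Choose $\eps$ with $\omega(1+2\eps)<1$ and sum over $r$. The set of $\al\in D$ for which $m$ has a bounded orbit then has measure $\ll e^{-\zeta s}=(\log m)^{-\zeta/(2\log B)}$.

Consequently, for a.e.\ $\al\in D$, the sum of $1/(m\log m)$ over the odd $m\ge3$ with bounded orbit converges. By Kronecker's lemma, these $m$ have logarithmic density zero.
\end{proof}

\end{document}
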